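# A short proof of Delaygue's theorem on roots of mirror maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delaygue proved that certain explicit roots of the mirror-type maps attached to a factorial ratio have integer Taylor coefficients. His proof rests on a generalization of Dwork's formal congruences theorem. We give a short elementary proof that uses no such congruences and treats all primes alike. We extend the factorial ratio to real arguments, and the theorem then follows from one induction on an alternating bilinear form. The same argument gives a sharper exponent.

## 1. The theorem and its history

Let $\mathbf e=(e_1,\dots,e_r)$ and $\mathbf f=(f_1,\dots,f_s)$ be lists of positive integers, and let $M$ be their largest entry. For real $x\ge 0$ put

$$
Q(x)=\frac{\prod_i\lfloor e_ix\rfloor!}{\prod_j\lfloor f_jx\rfloor!},
\qquad
\Delta(x)=\sum_i\lfloor e_ix\rfloor-\sum_j\lfloor f_jx\rfloor .
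$$

On $\mathbb N=\{0,1,2,\dots\}$, the function $Q$ is the usual factorial ratio. Write $H_n=\sum_{k=1}^n 1/k$. For $L\in\{1,\dots,M\}$ define

$$
F(z)=\sum_{n\ge0}Q(n)z^n,\qquad
G_L(z)=\sum_{n\ge1}Q(n)H_{Ln}z^n,\qquad
q_L(z)=\exp\frac{G_L(z)}{F(z)},
$$

and let $D_L=\operatorname{lcm}(1,2,\dots,\lfloor M/L\rfloor)$.

**Theorem 1** (Delaygue [3, Théorème 1]). *Suppose that $\sum_i e_i=\sum_j f_j$ and that $\Delta(x)\ge1$ for $1/M\le x<1$. Then*

$$
q_L(z)^{1/D_L}\in\mathbb Z[[z]]\qquad\text{for every } L\in\{1,\dots,M\}.
$$

In [3] the two lists are also assumed to be disjoint. We do not need this.

### Previous work

The $p$-adic approach to such statements is due to Dwork [6]. It was applied to mirror maps by Lian and Yau [10], Zudilin [13], and Krattenthaler and Rivoal [8, 9], in cases where $\Delta$ is nondecreasing on $[0,1)$. Delaygue removed the monotonicity assumption. He proved $q_L\in\mathbb Z[[z]]$ in [2] and Theorem 1 in [3], and he deduced a conjecture of Zhou [12].

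The simplest proof of Theorem 1 that I know of in the literature is the original one. After the standard Dieudonné–Dwork reduction and an estimate for harmonic numbers, it needs four more ingredients:

1. Dwork's combinatorial lemma, which rearranges a convolution into blocks of lengths $1,p,p^2,\dots$;
2. a second, weighted estimate for harmonic numbers, valid at each of these scales;
3. a generalization of Dwork's formal congruences theorem, which bounds the block sums;
4. a verification of the hypotheses of that theorem for $Q$.

Most of the work lies in the last two ingredients, which [3] imports from [2]. The later extensions [4, 5] also rest on generalized formal congruences, and recent work such as [11] takes Delaygue's integrality criterion as an external input. There are also geometric proofs of integrality for certain families of mirror maps, through Dwork crystals [1] and homological mirror symmetry [7]. As far as I know, they do not give Theorem 1.

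### What is new

The proof in Section 2 dispenses with all four ingredients. Beyond elementary congruences it uses only Legendre's formula for the valuation of a factorial. The Dieudonné–Dwork lemma is proved as well.

The new device is a module $V$ of sequences built from the real shifts $n\mapsto Q(n+x)$. Restricting an element of $V$ to a residue class modulo $p$ gives a constant multiple of $Q$, up to an element of $pV$ (Lemma 1). An alternating form vanishes at $(Q,Q)$, so it gains a factor $p$ whenever a base-$p$ digit is removed. This compensates for the factor $1/p$ coming from the harmonic numbers (Lemmas 2 and 3).

Section 3 deduces the other results of [3], including Zhou's conjecture, and replaces $D_L$ by an explicit multiple of it.

### Borrowed ideas

Factorial ratios with a real argument go back to Chebyshev, and formula (1) below underlies Landau's integrality criterion. The congruence for $P$ in Lemma 1 is the one behind Morita's $p$-adic gamma function. That lemma is an elementary analogue of a Cartier operator having rank one modulo $p$, as in the work of Dwork and of Beukers and Vlasenko [1]. Algebras of Lipschitz functions occur, in a different role, in [5]. Antisymmetry of a convolution is also used in Dwork's method. Lemma 2 condenses the digit estimates of [3, Lemmes 3 and 4], and is proved here in full.

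## 2. Proof of Theorem 1

Fix $L$ and a prime $p$. Let $v$ be the $p$-adic valuation and let $R=\{c\in\mathbb Q: v(c)\ge0\}$. It suffices to prove that $q_L^{1/D_L}\in R[[z]]$.

The function $\Delta$ is $1$-periodic because $\sum e_i=\sum f_j$. It vanishes on $[0,1/M)$ and is at least $1$ on $[1/M,1)$. With $\{\cdot\}$ denoting the fractional part, Legendre's formula therefore gives, for real $y\ge0$,

$$
v(Q(y))=\sum_{\ell\ge1}\Delta(y/p^\ell)\ \ge\ \#\bigl\{\ell\ge1:\ \{y/p^\ell\}\ge 1/M\bigr\}. \tag{1}
$$

In particular $Q(y)\in R$.

Call a sequence $u:\mathbb N\to R$ *Lipschitz* if $u(m)-u(n)\in(m-n)R$ for all $m,n$. Equivalently, $u(n+p^t)\equiv u(n)\pmod{p^tR}$ for all $n\ge0$ and $t\ge1$. A product of Lipschitz sequences is Lipschitz.

**Definition.** Let $V$ be the $R$-module spanned by the sequences

$$
n\longmapsto Q(n+x)\,u(n)\qquad(0\le x<1,\ \ u\text{ Lipschitz}).
$$

It contains the sequence $Q=(Q(n))_{n\ge 0}$. Put $W=RQ+pV$. For a sequence $\varphi$ and a digit $a\in\{0,\dots,p-1\}$, write $\varphi_a(n)=\varphi(a+pn)$.

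**Lemma 1.** *If $\varphi\in V$, then $\varphi_a\in W$ for every digit $a$.*

*Proof.* For real $y\ge0$, let $P(y)$ be the product of the positive integers that are at most $y$ and prime to $p$. Then $\lfloor y\rfloor!=p^{\lfloor y/p\rfloor}\lfloor y/p\rfloor!\,P(y)$, and hence

$$
Q(y)=p^{\Delta(y/p)}\,Q(y/p)\,U(y),\qquad\text{where}\quad U(y)=\frac{\prod_iP(e_iy)}{\prod_jP(f_jy)}\in R^\times. \tag{2}
$$

Let $t\ge1$. Any $p^t$ consecutive integers form a complete residue system modulo $p^t$, so

$$
P(y+cp^t)\equiv P(y)P(p^t)^c\pmod{p^t}\qquad(c\in\mathbb N).
$$

Since $\sum e_i=\sum f_j$, the powers of $P(p^t)$ cancel in $U$, and $U(y+p^t)\equiv U(y)\pmod{p^tR}$.

By linearity we may assume that $\varphi(n)=Q(n+x)u(n)$ is one of the generators of $V$. By the congruence just proved, $w(n)=U(n+x)u(n)$ is Lipschitz, and so is $n\mapsto w(a+pn)$. Put $x'=(a+x)/p\in[0,1)$. Formula (2) at $y=a+pn+x$ reads

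$$
\varphi_a(n)=p^{\Delta(x')}\,Q(n+x')\,w(a+pn).
$$

If $x'\ge1/M$, then $\Delta(x')\ge1$, so $\varphi_a\in pV$.

If $x'<1/M$, then $\Delta(x')=0$ and $Q(n+x')=Q(n)$, so

$$
\varphi_a(n)=w(a)\,Q(n)+p\,Q(n)\,\frac{w(a+pn)-w(a)}{p}.
$$

The last fraction vanishes at $n=0$, and its values at $m$ and $n$ differ by an element of $(m-n)R$. It is therefore Lipschitz, and $\varphi_a\in W$. ∎

From now on put $h(n)=H_{Ln}/D_L$.

**Lemma 2.** *For all $\varphi\in V$ and $n\in\mathbb N$,*

$$
\varphi(n)\Bigl(h(n)-\frac1p\,h(\lfloor n/p\rfloor)\Bigr)\in R.
$$

*Proof.* The difference $H_{Ln}-\frac1pH_{L\lfloor n/p\rfloor}$ is the sum of $1/k$ over those $k\in\{1,\dots,Ln\}$ for which $p\nmid k$ or $k>Lp\lfloor n/p\rfloor$. Fix such a $k$, and put $t=v(k)$ and $\alpha=v(D_L)$. It suffices to show that $v(Q(n+x))\ge t+\alpha$ for $0\le x<1$.

Let $n_\ell$ be the remainder of $n$ modulo $p^\ell$. Then $\{(n+x)/p^\ell\}\ge n_\ell/p^\ell$. Also $Lp^\alpha\le M$, by the definition of $D_L$. So by (1) it suffices to find $t+\alpha$ indices $\ell\ge1$ with

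$$
Ln_\ell\ge p^{\ell-\alpha}.
$$

If $t=0$, take the indices with $v(n)<\ell\le v(n)+\alpha$. Here $n\ge1$, because $k\le Ln$. For these indices $n_\ell$ is a positive multiple of $p^{v(n)}$, so $Ln_\ell\ge p^{v(n)}\ge p^{\ell-\alpha}$.

If $t\ge1$, take the indices with $1\le\ell\le t+\alpha$. We have

$$
L(n-n_\ell)\le Lp\lfloor n/p\rfloor<k\le Ln.
$$

Thus $k-L(n-n_\ell)$ is a positive multiple of $p^{\min(\ell,t)}$ that does not exceed $Ln_\ell$. Hence $Ln_\ell\ge p^{\min(\ell,t)}\ge p^{\ell-\alpha}$. ∎

For $N\in\mathbb N$, define the bilinear form

$$
B_N(\varphi,\psi)=\sum_{m+n=N}\varphi(m)\,\psi(n)\,\bigl(h(m)-h(n)\bigr).
$$

Exchanging $m$ and $n$ shows that $B_N(Q,Q)=0$.

**Lemma 3.** *For every $N$, the form $B_N$ maps $V\times V$ into $R$ and $W\times W$ into $pR$.*

*Proof.* For each $N$ the first assertion implies the second, by bilinearity and $B_N(Q,Q)=0$. We prove the first by induction on $N$, starting from $B_0=0$.

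Let $N\ge1$ and $\varphi,\psi\in V$. Both sequences take values in $R$, so Lemma 2 gives, modulo the additive group $R$,

$$
\begin{aligned}
B_N(\varphi,\psi)&\equiv\frac1p\sum_{m+n=N}\varphi(m)\psi(n)\bigl(h(\lfloor m/p\rfloor)-h(\lfloor n/p\rfloor)\bigr)\\
&=\frac1p\sum_{\substack{0\le a,b<p,\ K\ge0\\ a+b+pK=N}}B_K(\varphi_a,\psi_b).
\end{aligned}
$$

The equality comes from grouping the terms by the last digits $a$ of $m$ and $b$ of $n$. In every term $K<N$, and $\varphi_a,\psi_b\in W$ by Lemma 1. By induction each $B_K(\varphi_a,\psi_b)$ lies in $pR$. Hence $B_N(\varphi,\psi)\in R$. ∎

The last lemma is classical, and we include its proof for completeness.

**Lemma 4** (Dieudonné–Dwork). *If $g\in z\mathbb Q[[z]]$ and $pg(z)-g(z^p)\in pR[[z]]$, then $\exp g\in R[[z]]$.*

*Proof.* Write $C(z)=\exp g(z)=\sum c_nz^n$, so that $c_0=1$. Then $C(z)^p=C(z^p)Y(z)$, where $Y(z)=\exp(pg(z)-g(z^p))$. Since $v(j!)<j$ for $j\ge1$, we have $Y\in1+pzR[[z]]$.

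Let $n\ge1$, and suppose that $T(z)=\sum_{j<n}c_jz^j$ lies in $R[z]$. Comparing coefficients of $z^n$ shows that $pc_n$ is the coefficient of $z^n$ in $T(z^p)Y(z)-T(z)^p$. This series lies in $pR[[z]]$, because $T(z)^p\equiv T(z^p)\pmod p$. Hence $c_n\in R$. ∎

**Proof of Theorem 1.** Put $G=G_L/D_L=\sum_nQ(n)h(n)z^n$. For a digit $a$ and $K\ge0$, the coefficient of $z^{a+pK}$ in $pG(z)F(z^p)-F(z)G(z^p)$ is

$$
\sum_{m+n=K}Q(a+pm)\,Q(n)\,\bigl(p\,h(a+pm)-h(n)\bigr).
$$

By Lemma 2, this is congruent to $B_K(Q_a,Q)$ modulo $pR$. By Lemmas 1 and 3, $B_K(Q_a,Q)\in pR$. Dividing by $F(z)F(z^p)$, which is a unit of $R[[z]]$, we obtain

$$
p\,\frac{G(z)}{F(z)}-\frac{G(z^p)}{F(z^p)}\in pR[[z]].
$$

Lemma 4 now gives $q_L^{1/D_L}=\exp(G/F)\in R[[z]]$. This holds for every prime $p$, so the theorem is proved. ∎

## 3. Consequences

Nothing in this section is needed for Theorem 1.

### Roots of the canonical coordinate

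The canonical coordinate is

$$
q(z)=z\prod_iq_{e_i}(z)^{e_i}\Big/\prod_jq_{f_j}(z)^{f_j}.
$$

The following statement contains Théorème 2 and Corollaire 1 of [3].

**Corollary.** *Assume the hypotheses of Theorem 1. Let $\theta\ge1$ be an integer such that $\theta/\gcd(L,\theta)$ divides $D_L$ for every entry $L$ of $\mathbf e$ and $\mathbf f$. Then $(q(z)/z)^{1/\theta}\in\mathbb Z[[z]]$. If every entry divides $M$, one may take $\theta=M$.*

*Proof.* For each entry $L$, the integer $\theta$ divides $LD_L$. So $q_L^{L/\theta}$ is an integer power of $q_L^{1/D_L}$, and it lies in the multiplicative group $1+z\mathbb Z[[z]]$. This proves the first claim. For the second, if $L$ divides $M$, then $M/L$ divides $D_L$. ∎

Zhou's conjecture [12] asserts that $(q(z)/z)^{1/M}\in\mathbb Z[[z]]$ when $\mathbf e=(M)$ and $\mathbf f=(M/k_1,\dots,M/k_s)$. Here the $k_j$ are positive integers with $\sum_j1/k_j=1$, and $M=\operatorname{lcm}(k_1,\dots,k_s)$. To apply the corollary, let $1/M\le x<1$ and put $m=\lfloor Mx\rfloor$. Since $0<m<M$, some $k_j$ does not divide $m$. Therefore the integer

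$$
\Delta(x)=m-\sum_j\lfloor m/k_j\rfloor=\sum_j\{m/k_j\}
$$

is positive, and the conjecture follows.

### A sharper exponent

Assume the hypotheses of Theorem 1. For $0\le y<1$ put $\delta(y)=\min_{y\le x<1}\Delta(x)$, and define

$$
E_L=\prod_pp^{\varepsilon_p},\qquad \varepsilon_p=\sum_{i\ge1}\delta\Bigl(\frac1{Lp^i}\Bigr).
$$

The $i$-th summand is at least $1$ if $Lp^i\le M$, and it is $0$ otherwise. So $E_L$ is an integer multiple of $D_L$. More precisely, if $\Delta\ge c$ on $[1/M,1)$ for an integer $c\ge1$, then $D_L^{\,c}$ divides $E_L$.

**Theorem 2.** *Under the hypotheses of Theorem 1, $q_L(z)^{1/E_L}\in\mathbb Z[[z]]$ for every $L\in\{1,\dots,M\}$.*

*Proof.* Repeat Section 2 with $h(n)=H_{Ln}/E_L$ and $G=G_L/E_L$. The value of the denominator matters only in Lemma 2. In the notation of that proof, still with $\alpha=v(D_L)$, we now need

$$
v(Q(n+x))\ge t+\sum_{i=1}^{\alpha}\delta\Bigl(\frac1{Lp^i}\Bigr).
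$$

The last $\alpha$ indices chosen there are $\ell=v(n)+i$ when $t=0$, and $\ell=t+i$ when $t\ge1$, for $1\le i\le\alpha$. In both cases we showed that $Ln_\ell\ge p^{\ell-i}$. Such an index therefore contributes at least $\delta(1/(Lp^i))$ to the sum in (1). The other $t$ indices contribute at least $1$ each. ∎

If $\Delta$ is nondecreasing on $[0,1)$, then $\delta=\Delta$ there, and (1) gives

$$
E_L=Q(1/L)=\frac{\prod_i\lfloor e_i/L\rfloor!}{\prod_j\lfloor f_j/L\rfloor!}.
$$

For $L=1$ this recovers the exponent $Q(1)$ of Krattenthaler and Rivoal [8], which is optimal because $q_1=1+Q(1)z+\cdots$. Theorem 2 thus contains both their result and Theorem 1. I have not seen it stated elsewhere. The exponent $E_L$ is not optimal in general: for $\mathbf f=(1,\dots,1)$, larger exponents are obtained in [8, 9].
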